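\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}}

\spnewtheorem*{Proof}{Proof}{\itshape}{\rmfamily}
\renewenvironment{proof}{\begin{Proof}}{\qed\end{Proof}}

\begin{document}
\title{Superquadratic Distances between\\ Colourings of Degenerate Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In 2007 Cereceda conjectured that if $G$ is a $d$-degenerate graph on $n$ vertices and $k\geq d+2$, then any two proper $k$-colourings of $G$ can be transformed into each other in $O(n^2)$ steps, each of which recolours one vertex and keeps the colouring proper.
We show that this is false if the implied constant is absolute.
For every large $d$, and every $n$ that is large in terms of $d$, we construct a $d$-degenerate graph on $n$ vertices with two $(d+2)$-colourings at distance at least $2^{\sqrt d/9}\,n^2$.
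The version of the conjecture in which the constant depends on $d$ remains open, but that constant cannot be polynomial in~$d$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that we have two proper $k$-colourings of a graph $G$ and wish to turn one into the other. We may change the colour of one vertex at a time, and no edge may ever become monochromatic. The possible moves are recorded by the \emph{reconfiguration graph} $R_k(G)$. Its vertices are the proper $k$-colourings of $G$, and two of them are adjacent if they differ on exactly one vertex.

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbours. For such a graph, $R_k(G)$ is connected whenever $k\geq d+2$~\cite{CHJ08,DFFV06}. The inductive proof of this fact gives paths of exponential length, and the main open question on the subject is how long shortest paths really are.

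\medskip
\noindent
\textsc{Cereceda's Conjecture}~\cite[Conjecture~5.21]{Ce07}

\smallskip
\noindent
\emph{If $G$ is a $d$-degenerate graph on $n$ vertices and $k\geq d+2$, then $R_k(G)$ has diameter $O(n^2)$.}

\medskip
\noindent
The conjecture is often quoted in this form, with no reference to $d$ in the bound (see, for example,~\cite{CCC24}). Other authors explicitly let the constant depend on~$d$~\cite{BB19,ZL26}. We call the statement with an absolute constant the \emph{uniform} version. It is this version that we disprove.

\subsection{General Motivation}

Distances in $R_k(G)$ are well understood for $k=3$. Cereceda, van den Heuvel and Johnson~\cite{CHJ11} proved that every component of $R_3(G)$ has diameter $O(n^2)$. Johnson, Kratsch, Kratsch, Patel and Paulusma~\cite{JKKPP} expressed the distance exactly in terms of a height function, and so computed it in linear time. For $k\geq4$, components can have superpolynomial diameter and reachability is PSPACE-complete~\cite{BC09}. Cereceda's conjecture predicts that the behaviour seen for $k=3$ returns as soon as degeneracy guarantees connectivity.

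The diameter of $R_k(G)$ also gives a lower bound on the mixing time of the Glauber dynamics, the standard Markov chain for sampling colourings. The survey~\cite{He13} describes this connection.

\subsection{Our Results}

Our main result is the following.

\begin{theorem}\label{t-main}
For every sufficiently large $d$ there is an $n_0$ with the following property. For every $n\geq n_0$, there is a $d$-degenerate graph $G$ on $n$ vertices such that $R_{d+2}(G)$ has diameter at least $2^{\sqrt d/9}\,n^2$.
\end{theorem}

\begin{corollary}
The uniform version of Cereceda's conjecture is false. Moreover, no bound $C_d\,n^2$ with $C_d=2^{o(\sqrt d)}$ holds for the diameter of $R_{d+2}(G)$ over all $d$-degenerate graphs $G$.
\end{corollary}

We do not settle the conjecture for any fixed $d$. Also, $n_0$ is enormous compared with $d$, so the theorem does not exclude a uniform bound such as $O(n^3)$.

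The proof has three parts. In Section~\ref{s-chain} we use a long chain of cliques to force one clique to repeat a prescribed motion, called a sweep, a number of times that is linear in $n$. In Sections~\ref{s-agree} and~\ref{s-word} we attach a gadget, of size depending only on $d$, in which a suitably chosen random vertex must be recoloured $2^{\Omega(\sqrt d)}$ times in expectation during \emph{each} sweep. In Section~\ref{s-proof} we add linearly many copies of such vertices.

The gadget is built in stages. The motion of a clique during a sweep is recorded by a word in a free product of groups, and a stage inserts a random letter into this word. Whoever performs the recolouring may choose where the letter goes, and would like to merge it with a letter that is already present. An agreement lemma (Lemma~\ref{l-agree}) forces that choice to be made before the letter is known, so the word keeps growing.

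\subsection{Related work}

Bousquet and Heinrich~\cite{BH22} proved that the diameter is at most $(Cn)^{d+1}$ for $k\geq d+2$, and at most $Cn^2$ for $k\geq\frac32(d+1)$, where $C$ is an absolute constant. For $k\geq2d+2$ it is at most $(d+1)n$~\cite{BP16}. The uniform version also holds if degeneracy is replaced by treewidth~\cite{BB18} or by maximum degree~\cite{CCC24}. Theorem~\ref{t-main} therefore separates degeneracy from both of these parameters, and separates $d+2$ colours from $\frac32(d+1)$ colours. For recent work on sparse graphs and on maximum degree, see~\cite{ZL26} and~\cite{Ca26}.

The closest earlier lower bound is due to Bonamy, Johnson, Lignos, Patel and Paulusma~\cite{BJLPP14}, who found chordal graphs for which $R_{d+2}(G)$ has quadratic diameter. Chordal graphs satisfy the uniform version, so they cannot give more. We know of no earlier examples in which the ratio of the diameter to $n^2$ is unbounded.

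Several of our ideas have precedents. The chain in Section~\ref{s-chain} is a variant of the examples in~\cite{BJLPP14}. We analyse it in a universal cover, in the spirit of the height functions of~\cite{CHJ11,JKKPP} and of Wrochna's homotopy method~\cite{Wr20}. Cliques are used to restrict the available colours in~\cite{BC09,JKKPP}, and pendant gadgets are used to force recolourings in~\cite{CCC25}. The repeated subdivision in Lemma~\ref{l-agree} is borrowed from approximate agreement in distributed computing~\cite{DLPSW86,HS99}. Turning approximate agreement into exact agreement with a random threshold is also a known device there~\cite{VL96}.

\subsection{Definitions and Terminology}\label{s-defs}

All colourings are proper, and $[p]=\{1,\dots,p\}$. A \emph{recolouring} is a walk in a reconfiguration graph, and its \emph{steps} are the edges of the walk. A step recolours one vertex, so every other vertex has a well-defined colour \emph{at} that step.

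Throughout, $m$ is a sufficiently large multiple of $4$ and $p=2m^2$. Until Section~\ref{s-proof}, the colours are $0,1,\dots,p+1$. To \emph{attach} a vertex to a set of at most $p$ existing vertices is to add a new vertex adjacent to exactly that set. Any colouring extends to an attached vertex. A \emph{register} is a clique $C=(C_0,\dots,C_p)$ with indexed vertices.

A \emph{probe} is a set $Q$ of at most $p$ vertices. A step \emph{forces} the colour $x$ at $Q$ if every colour other than $x$ appears on $Q$ just before or just after the step. Such a step recolours a vertex of $Q$, and any vertex adjacent to all of $Q$ has colour $x$ at that step. Given an interval of steps, list the colours forced at $Q$ in order of time, and let $\mu(Q)$ be the number of unequal consecutive pairs in the list. Then every vertex adjacent to all of $Q$ is recoloured at least $\mu(Q)$ times in the interval.

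A \emph{random construction} is a procedure that attaches vertices while making random choices, and has finitely many outcomes. We always put into the graph the vertices attached in \emph{all} outcomes. A vertex attached before some choice is shared by all outcomes of that choice. The resulting graph is thus deterministic. In our arguments a recolouring of this whole graph is fixed first, and probabilities refer only to the choices of the procedure.

\section{A Chain That Forces Many Sweeps}\label{s-chain}

A \emph{state} is a colouring of a register. It omits one colour, its \emph{hole}. Let $\Omega$ be the reconfiguration graph of states. For each $i\in\{0,\dots,p\}$, a state has exactly one neighbour that differs from it at index $i$, obtained by moving vertex $i$ to the hole. So a starting state and a sequence of indices describe a walk in $\Omega$.

Let $e$ be the state that gives colour $i$ to vertex $i$. Let $y$ be the sequence $p,p-1,\dots,1,p$ and let $\bar y$ be its reversal. Suppose that vertex $i$ has colour $i$ for all $i\in[p]$. Then, whichever of $0$ and $p+1$ is the hole, $y$ shifts each such vertex to colour $i+1$, and $\bar y$ shifts it back. (Here and below, addition on $[p]$ is cyclic.) For an integer $f\geq1$, let $i_1,\dots,i_T$ consist of $f$ repetitions of
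\[
y,\ 0,\ \bar y,\ 0 .
\]
Thus $T=(2p+4)f$. Consecutive indices are distinct, so the walk $\omega$ from $e$ described by this sequence never backtracks.

Start with a register $Z=D^0$. For $t=1,\dots,T$, obtain the register $D^t$ from $D^{t-1}$ by replacing the vertex of index $i_t$ with a new vertex attached to the other $p$ vertices. We call the resulting graph the \emph{chain} and write $D=D^T$. Let $\alpha$ be the colouring of the chain in which the states of $D^0,\dots,D^T$ are the successive states of $\omega$.

A \emph{sweep} is an interval of steps, throughout which $Z$ has state $e$, such that
\begin{itemize}
\item the first and last steps both recolour $D_0$ between the colours $0$ and $p+1$;
\item for $i\in[p]$, the vertex $D_i$ has colour $i$ at the first step and colour $i+1$ at the last step.
\end{itemize}

\begin{lemma}\label{l-chain}
Consider a recolouring of the chain that starts at $\alpha$, never recolours a vertex of $Z$, and ends at a colouring that omits the colour $p+1$. It contains $f$ pairwise disjoint sweeps.
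\end{lemma}

\begin{proof}
In any colouring of the recolouring, the states $x_0=e,x_1,\dots,x_T$ of the registers $D^t$ form a walk in $\Omega$ with pauses. Indeed, $x_t=x_{t-1}$ if these two states have the same hole, and otherwise they differ only at index $i_t$. Lift this walk to the universal covering tree of $\Omega$, starting from a fixed lift $\tilde e$ of $e$, and let $\tilde x$ be its endpoint.

Consider a step that recolours a vertex $v$. Let $D^a,\dots,D^b$ be the registers containing $v$, where $a\geq1$, and let $i$ be the index of $v$ in them. The new colour of $v$ was the hole of all these registers, so they all had the same state $x$. Afterwards they all have the state $x'$ that differs from $x$ at index $i$. The register $D^{a-1}$ differs from $D^a$ only at index $i$, so its state is $x$ or $x'$. The same holds for $D^{b+1}$ if $b<T$. Hence the affected part of the walk stays within the single edge $xx'$, both before and after the step. It follows that $\tilde x$ is unchanged if $b<T$, and moves along a lift of $xx'$ if $b=T$.

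So $\tilde x$ traces a lift of the motion of $D$. It starts at the end of the lift of $\omega$, which is a path in the tree. It finishes at $\tilde e$, because in the last colouring all the registers have the same hole. Therefore $\tilde x$ crosses every edge of this path, and the first crossings occur in the reverse of the order of $\omega$. The first crossings of the $2f$ edges of index $0$ are alternately the first and last steps of $f$ sweeps.
\end{proof}

From now on $\mu$ is always measured over a sweep, and all vertices are attached, directly or indirectly, to $Z\cup D$. None of the constructions in the next two sections depends on $f$.

\section{An Agreement Lemma}\label{s-agree}

In this section we fix a register $C$. At a step that recolours a vertex of $C$, that vertex denies two colours to its neighbours, which leaves them very little freedom. We use this to store bits, and then we show how to make many bits agree at all such steps.

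\subsection{Gates, Bits and Signals}

Let $I\subseteq[p]$. An \emph{$I$-tick} is a step that recolours some $C_l$ with $l\notin I$, where $l=0$ is allowed. If $I\subseteq S$, then every $S$-tick is an $I$-tick. A vertex \emph{copies} $i$ at a step if it has the same colour as $C_i$.

A \emph{gate on $I$} is a vertex attached to all $C_l$ with $l\notin I$ and to $|I|-1$ further vertices, its \emph{inputs}. This makes at most $p$ vertices in total. At an $I$-tick, the vertices $C_l$ with $l\notin I$ exclude every colour except those of the $C_i$ with $i\in I$. So the gate copies some $i\in I$. In particular, \emph{if the inputs copy all but one of the elements of $I$, then the gate copies the remaining one.}

For distinct $i,j\in[p]$, an \emph{$(i,j)$-bit} is a vertex adjacent to all $C_l$ with $l\notin\{i,j\}$. At an $\{i,j\}$-tick it has \emph{value} $0$ if it copies $i$, and value $1$ if it copies $j$. A \emph{signal} on a set $S\subseteq[p]$ is a family $X$ containing an $(i,j)$-bit $X_{ij}$ for each ordered pair of distinct $i,j\in S$. At an $S$-tick, $X$ has \emph{value} $b$ if all its bits have value $b$. If it has no value, then it is \emph{split}.

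A signal on $S$ restricts to a signal on any subset of $S$. The signal with $X_{ij}=C_i$ always has value $0$. The signal $\neg X$ given by $(\neg X)_{ij}=X_{ji}$ has value $1-b$ whenever $X$ has value $b$. We need two further operations.

\begin{lemma}\label{l-merge}
Let $|S|\geq3$, let $a,a'\in S$ be distinct, and let $X$ and $X'$ be signals on $S\setminus\{a\}$ and $S\setminus\{a'\}$. By attaching vertices we can obtain a signal $X*X'$ on $S$ that has value $b$ at every $S$-tick at which both $X$ and $X'$ have value $b$.
\end{lemma}

\begin{proof}
Only the pairs $(a,a')$ and $(a',a)$ lack a bit. Let $(i,j)$ be one of them and choose $l\in S\setminus\{i,j\}$. The two signals provide an $(i,l)$-bit and an $(l,j)$-bit. Let $u$ be a gate on $\{i,j,l\}$ with these inputs, and let $v$ be a gate on $\{i,j\}$ with input $u$. If both bits have value $0$, then $u$ copies $j$ and $v$ copies $i$. If both have value $1$, then $u$ copies $i$ and $v$ copies $j$. So $v$ is the required $(i,j)$-bit.
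\end{proof}

\begin{lemma}\label{l-or}
Let $X$ and $X'$ be signals on a set $J$ of size $3$. By attaching vertices we can obtain a signal $X\vee X'$ on $J$ with the following property. At every $J$-tick at which $X$ and $X'$ have values $b$ and $b'$ that are not both $1$, it has value $b+b'$.
\end{lemma}

\begin{proof}
Let $J=\{i,j,l\}$. Let $u$ be a gate on $J$ with inputs $X_{lj}$ and $X'_{ij}$. Let $u'$ be a gate on $J$ with inputs $u$ and $X_{li}$, and let $v$ be a gate on $\{i,j\}$ with input $u'$. The table shows the element that each vertex copies.
\[
\begin{array}{c|cccccc}
(b,b')\;&\;X_{lj}\;&\;X'_{ij}\;&\;u\;&\;X_{li}\;&\;u'\;&\;v\\ \hline
(0,0)&l&i&j&l&i&j\\
(1,0)&j&i&l&i&j&i\\
(0,1)&l&j&i&l&j&i
\end{array}
\]
So $v$ is a $(j,i)$-bit with value $b+b'$. We repeat this for every ordered pair.
\end{proof}

\subsection{Making a Signal Agree}

The next lemma replaces a signal by one that is almost certainly never split, unless a certain probe is very expensive. The probe is needed because we have no bound on the number of ticks in a sweep.

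\begin{lemma}\label{l-agree}
Let $S\subseteq[p]$ with $|S|\geq2$, and let $\varepsilon>0$. There is a random construction that produces, from a signal $X$ on $S$, a signal $Y$ on $S$ and a probe $Q$ such that the following hold for every sweep of every recolouring.
\begin{itemize}
\item[\emph{(A1)}] In every outcome, if $X$ has a value at an $S$-tick, then $Y$ has the same value there.
\item[\emph{(A2)}] The probability that $Y$ is split at some $S$-tick of the sweep is at most $\varepsilon\,(1+\E\mu(Q))$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $|S|$. If $S=\{i,j\}$, let $Y_{ij}=X_{ij}$, let $Y_{ji}$ be a gate on $S$ with input $X_{ij}$, and let $Q=\emptyset$. Then $Y$ always has the value of $X_{ij}$.

Now let $|S|\geq3$. Fix $J=\{a_1,a_2,a_3\}\subseteq S$ and put $S^i=S\setminus\{a_i\}$. Choose $t$ so that $r=2^{t-1}-1$ is at least $8/\varepsilon$, and put $K=2^t+1$. To \emph{repair} a signal on some $S^i$ is to apply the induction hypothesis to it with error parameter $\varepsilon/(2K)$.

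\medskip
\noindent
\emph{The signal.} We build a list of signals in which consecutive terms are on different sets $S^i$. Initially the list consists of the repaired restrictions of $X$ to $S^1$ and $S^2$. In one round we insert a new term between every two consecutive terms $W$ and $W'$. The new term is the repaired restriction of $W*W'$ to the third of the sets $S^i$. After $t$ rounds we have a list $X^0,\dots,X^{K-1}$, and we have performed $K$ repairs, with probes $Q^0,\dots,Q^{K-1}$.

For $0\leq n<K-1$ let $Y^n=X^n*X^{n+1}$. Choose $u\in[r]$ uniformly at random and let $Y=Y^{2u}$. Property (A1) follows from Lemma~\ref{l-merge} and the induction hypothesis.

Call the list \emph{sound} if none of its terms is split at an $S$-tick of the sweep. We apply (A2) to each repair, conditionally on the choices made before it. The list is unsound with probability at most
\begin{equation}\label{e-unsound}
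\frac{\varepsilon}{2}\Bigl(1+\frac1K\sum_{n}\E\mu(Q^n)\Bigr).
\end{equation}

Suppose that the list is sound, and consider an $S$-tick of the sweep. A term inserted between two terms of equal value has that value too. Hence the values of $X^0,\dots,X^{K-1}$ change at most once along the list. For $v\in[r]$ and $b\in\{0,1\}$, say that the tick has \emph{kind} $(v,b)$ if $X^0,\dots,X^{2v}$ have value $b$ and all later terms have value $1-b$. Let $U_b$ be the set of those $v$ for which some tick of the sweep has kind $(v,b)$. Then $Y$ can be split only if $u\in U_0\cup U_1$.

\medskip
\noindent
\emph{The probe.} We bound $|U_0|+|U_1|$ by a further construction. Choose $b\in\{0,1\}$ and $B\subseteq[r]$ uniformly and independently. For $j\in[r+1]$, let $P^j$ be the restriction of $Y^{2j-1}$ to $J$, negated if $b=0$. At a tick of kind $(v,b)$, the signal $P^j$ has value $1$ if $j\leq v$, and value $0$ otherwise. By Lemma~\ref{l-or}, for $j\in[r]$ the signal
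\[
E^j=\neg(\neg P^j\vee P^{j+1})
\]
has value $1$ at such a tick if $j=v$, and value $0$ otherwise. Start from the signal that is always $0$ and combine it, using $\vee$, with each $E^j$ for $j\in B$ in turn. This gives a signal $W$ whose value at a tick of kind $(v,b)$ is $1$ if $v\in B$, and $0$ otherwise.

Let $Q^*$ consist of $W_{a_1a_2}$ and all $C_l$ with $l\notin\{a_1,a_2\}$. A tick of kind $(v,b)$ forces at $Q^*$ the colour of $C_{a_1}$ if $v\in B$, and the colour of $C_{a_2}$ otherwise. Fix $b$, choose one tick of kind $(v,b)$ for each $v\in U_b$, and arrange these ticks in order of time. The events $v\in B$ are independent and have probability $\frac12$. So two consecutive chosen ticks force different colours with probability at least $\frac12$. Averaging over $b$, we find that for each sound list
\[
\E\bigl[\mu(Q^*)\mid\text{the list}\bigr]\ \geq\ \tfrac14\bigl(|U_0|+|U_1|-2\bigr).
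\]
Consequently, the probability that the list is sound and $Y$ is split at some $S$-tick of the sweep is at most
\begin{equation}\label{e-split}
\frac{2+4\,\E\mu(Q^*)}{r}\ \leq\ \frac\varepsilon2\bigl(1+\E\mu(Q^*)\bigr).
\end{equation}
Finally, let $Q$ be $Q^*$ with probability $\frac12$, and otherwise a uniformly chosen $Q^n$. Adding (\ref{e-unsound}) and (\ref{e-split}) gives (A2).
\end{proof}

\section{Making Each Sweep Expensive}\label{s-word}

In this section we prove the following lemma.

\begin{lemma}\label{l-gadget}
There is a random construction, starting from $Z\cup D$ and independent of $f$, that produces a probe $Q$ such that $\E\mu(Q)\geq 2^{m/4}/(8m^4)$ for every sweep of every recolouring.
\end{lemma}

We first associate a word with each register, and bound its length in terms of probes (Lemma~\ref{l-cost}). We then describe one stage of the construction, and show that it normally does not shorten the word and often lengthens it (Lemma~\ref{l-grow}).

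\subsection{The Word of a Register}

Partition $[p]$ into $m$ \emph{classes} $S_1,\dots,S_m$, and partition each class into $m$ pairs. Let $\Gamma_1,\dots,\Gamma_m$ be copies of $\mathbb Z_2^m$, where the coordinates of $\Gamma_g$ are indexed by the pairs in $S_g$. Let $\Gamma$ be their free product.

We use the normal form theorem for free products~\cite[Chapter~IV]{LS77}. It states that each element $w$ is uniquely a product of non-trivial elements of the factors in which consecutive terms lie in different factors. This product is the \emph{reduced form} of $w$, its terms are the \emph{syllables}, and $|w|$ is their number. Any expression of $w$ as a product of elements of the factors can be turned into the reduced form by merging adjacent terms from the same factor and deleting trivial terms.

Fix a sweep, and let $C$ be a register with $C_0=D_0$. Note that the first and last steps of the sweep are $I$-ticks for every $I\subseteq[p]$. At any time, define $\theta_g(C)\in\Gamma_g$ as follows: for a pair $i<j$ of $S_g$, the corresponding coordinate is $1$ if and only if $C_i$ has a smaller colour than $C_j$. A step that recolours $C_i$, with $i\in S_g$, has as its \emph{letter} the resulting change in $\theta_g(C)$, which is an element of $\Gamma_g$. A step that recolours $C_0$ has the trivial letter. Let $w(C)\in\Gamma$ be the product, in order of time, of the letters of the sweep.

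Let $V_g(C)$ be the set of values taken by $\theta_g(C)$ at the $S_g$-ticks of the sweep, and put
\[
\cost(C)=\sum_{i=0}^p\mu\bigl(C\setminus\{C_i\}\bigr).
\]

\begin{lemma}\label{l-cost}
We have $|w(C)|\leq\cost(C)$, and $|V_g(C)|\leq1+\cost(C)$ for every $g$.
\end{lemma}

\begin{proof}
Let $n_g$ be the number of pairs of consecutive $S_g$-ticks at which $\theta_g(C)$ differs. For each such pair, some $C_i$ with $i\in S_g$ has different colours at the two ticks. Each of the two ticks forces the current colour of $C_i$ at the probe $C\setminus\{C_i\}$. Hence $\sum_g n_g\leq\cost(C)$. Clearly $|V_g(C)|\leq1+n_g$. Merging the letters of $\Gamma_g$ that lie between consecutive $S_g$-ticks shows that $|w(C)|\leq\sum_gn_g$.
\end{proof}

\subsection{One Stage}

Call a register $C$ \emph{anchored} if $C_0=D_0$ and there is a permutation $\rho$ of $[p]$ with the following property. In every sweep of every recolouring, and for every $i\in[p]$, the vertex $C_i$ has colour $i$ at the first step and colour $\rho(i)$ at the last step. The register $D$ is anchored.

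\begin{lemma}\label{l-source}
Let $C$ be anchored. By attaching vertices we can obtain a signal $X$ on $[p]$, relative to $C$, that has value $0$ at the first step and value $1$ at the last step of every sweep.
\end{lemma}

\begin{proof}
For $x,y\in[p]$ we first find a vertex $c_{xy}$ that has colour $x$ at the first step and colour $y$ at the last step. Take $c_{xx}=Z_x$. If $x\neq y$, let $I$ be the cyclic interval $\{y,y+1,\dots,x\}$. Attach $c_{xy}$ to $D_0$, to $D_i$ for $i\in I\setminus\{x\}$, and to $Z_i$ for $i\in[p]\setminus I$. These $p$ vertices force $x$ at the first step and $y$ at the last step.

Now let $X_{ij}$ be a gate on $\{i,j\}$ with input $c_{j,\rho(i)}$. The input copies $j$ at the first step and $i$ at the last step, so $X_{ij}$ has the required values.
\end{proof}

A \emph{stage} turns an anchored register $C$ into a new register $C'$, as follows. All signals and ticks are relative to $C$, the signal $X$ is that of Lemma~\ref{l-source}, and Lemma~\ref{l-agree} is used with $\varepsilon=2^{-m/2}$.

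\begin{enumerate}
\item Choose $A\subseteq[m]$ with $|A|=m/2$ uniformly at random, and let $S_A=\bigcup_{g\in A}S_g$. Apply Lemma~\ref{l-agree} to the restriction of $X$ to $S_A$, obtaining a signal $Y$.
\item For each $g\in A$, apply Lemma~\ref{l-agree} to the restriction of $Y$ to $S_g$, obtaining a signal $Y^g$.
\item Choose $g\in A$ and then $z\in\Gamma_g$ uniformly at random. Let $\pi$ be the permutation of $[p]$ that swaps each pair of $S_g$ at which $z$ has a $1$. For $i\in S_g$, put $t_i=Y^g_{i,\pi(i)}$ if $\pi(i)\neq i$, and $t_i=C_i$ otherwise.
\item For $i\notin S_g$ put $C'_i=C_i$. For $i\in S_g$ in increasing order, let $C'_i$ be a gate on $S_g$. Its inputs are the $C'_j$ with $j<i$ and the $t_j$ with $j>i$, where $j\in S_g$.
\end{enumerate}

By construction, $C'$ is a clique. At an $S_g$-tick at which $Y^g$ has value $b$, each $t_i$ copies $\pi^b(i)$. By induction on $i$, so does $C'_i$. Therefore, at such a tick,
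\begin{equation}\label{e-twist}
\theta_g(C')=\theta_g(C)+bz .
\end{equation}
By (A1), in every outcome $Y^g$ has value $0$ at the first step and value $1$ at the last step of a sweep. So $C'$ is anchored, with permutation $\rho\circ\pi$.

For the fixed sweep, we call the stage \emph{bad} if one of the following occurs.
\begin{itemize}
\item[(B1)] The signal $Y$ is split at an $S_A$-tick, or some $Y^h$ with $h\in A$ is split at an $S_h$-tick.
\item[(B2)] The set of classes represented in some block of consecutive syllables of $w(C)$ is exactly $A$.
\item[(B3)] The element $z$ belongs to $V_g(C)+V_g(C)$.
\end{itemize}

\begin{lemma}\label{l-grow}
Fix the choices in Steps~1 and~2, and suppose that neither \emph{(B1)} nor \emph{(B2)} occurs. There is a class $g^*\in A$ such that, for every choice of $g$ and $z$ for which \emph{(B3)} does not occur, $|w(C')|\geq|w(C)|$, with strict inequality if $g=g^*$.
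\end{lemma}

\begin{proof}
Write $w=w(C)$, and fix $g\in A$. We \emph{mark} the letter of each $S_g$-tick with the value of $Y^g$ at that tick. The marked letters, together with the letters from $\Gamma_g$, define an element $w_g$ of a larger free product. Its factors are $\Gamma_g$ and two copies of $\Gamma_h$ for each $h\neq g$, one copy for each mark. Erasing marks is a homomorphism that takes $w_g$ to $w$, so $|w_g|\geq|w|$.

Write the reduced form of $w_g$ as
\[
u_0\,y_1\,u_1\,y_2\cdots y_n\,u_n,
\]
where the $y_i$ are the marked syllables and each $u_i\in\Gamma_g$ may be trivial. Let $b_i$ be the mark of $y_i$, and put $b_0=0$ and $b_{n+1}=1$.

We claim that every $u_i$ lies in $V_g(C)+V_g(C)$. This is clear if $u_i=0$. Otherwise, begin the reduction of $w_g$ by merging the letters of $\Gamma_g$ between consecutive $S_g$-ticks. Each syllable of the reduced form is the product of a block of consecutive terms of the resulting expression. Projecting such a block to $\Gamma_g$ gives the difference between the values of $\theta_g(C)$ at two $S_g$-ticks. This proves the claim.

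Now suppose that (B3) does not occur, so that in particular $z\neq0$. Let $\phi$ be the homomorphism to $\Gamma$ that fixes $\Gamma_g$, sends a letter $x$ with mark $0$ to $x$, and sends a letter $x$ with mark $1$ to $zxz$. The registers $C$ and $C'$ have the same $S_g$-ticks, with the same letters. Consider two consecutive such ticks, with marks $b$ and $b'$. By~(\ref{e-twist}), the sum of the letters between them is the same for $C'$ as for $C$, except that $(b+b')z$ is added. As the first tick has mark $0$ and the last has mark $1$, it follows that
\[
w(C')=\phi(w_g)\,z=u'_0\,y_1\,u'_1\cdots y_n\,u'_n,\qquad u'_i=u_i+(b_i+b_{i+1})z,
\]
where the $y_i$ are now unmarked. By the claim $u_i\neq z$, so $u'_i$ is trivial only if $u_i=0$ and $b_i=b_{i+1}$. If this happens with $0<i<n$, then $y_i$ and $y_{i+1}$ belong to different classes, because they were adjacent syllables of $w_g$ with the same mark. So deleting the trivial $u'_i$ leaves a reduced form, and
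\begin{equation}\label{e-length}
|w(C')|=|w_g|+\bigl|\{\,i: u_i=0\text{ and }b_i\neq b_{i+1}\}\bigr| .
\end{equation}
The right-hand side is at least $|w|$ and does not depend on $z$.

It remains to show that it exceeds $|w|$ for some $g\in A$. Suppose not. Then $|w_g|=|w|$ for each $g\in A$, so the reduced form of $w_g$ is the reduced form of $w$ with marks added. Moreover, by~(\ref{e-length}), in the sequence $b_0,\dots,b_{n+1}$ the mark changes only across a syllable from $\Gamma_g$.

Erase from $w_g$ the marks on the classes in $A$. The resulting element does not depend on $g$, since by (A1) each $Y^g$ has the value of $Y$ at every $S_A$-tick. Our expression for it is still reduced, since it stays reduced when all marks are erased. By the uniqueness of reduced forms, each syllable of $w$ from a class outside $A$ receives the same mark for all $g\in A$.

List these common marks in order, preceded by a $0$ for the start of $w$ and followed by a $1$ for its end. Two consecutive entries of the list differ. The block of syllables of $w$ between the corresponding positions uses only classes in $A$. For every $g\in A$ the mark changes within this block, so the block contains a syllable from $\Gamma_g$. This is (B2), a contradiction.
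\end{proof}

\subsection{Many Stages}

\noindent
{\it Proof of Lemma~\ref{l-gadget}.}
Let $L=2^{m/4}$. Starting from $C^0=D$, perform $L$ stages to obtain registers $C^1,\dots,C^L$. Define $Q$ by choosing one of the following three options, each with probability $\frac13$.
\begin{itemize}
\item Take the probe of a uniformly chosen one of the $L(1+m/2)$ applications of Lemma~\ref{l-agree} in Steps~1 and~2.
\item Take $C^t\setminus\{C^t_i\}$, for uniform $t\in\{0,\dots,L-1\}$ and $i\in\{0,\dots,p\}$.
\item Take $C^L\setminus\{C^L_i\}$, for uniform $i\in\{0,\dots,p\}$.
\end{itemize}
Fix a sweep and let $M=\E\mu(Q)$. Conditionally on any one option, $\mu(Q)$ has expectation at most $3M$.

Let $q$ be the probability that some stage is bad. By (A2), the event (B1) occurs in some stage with probability at most $Lm2^{-m/2}(1+3M)$.

Next consider a stage applied to a given register $C$. The word $w(C)$ has at most $|w(C)|^2$ non-empty blocks of consecutive syllables, and $\binom{m}{m/2}\geq2^m/(m+1)$. We use $\min\{1,x^2\}\leq x$ for $x\geq0$, together with Lemma~\ref{l-cost}, to obtain
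\begin{align*}
\Pr[\text{(B2)}]&\leq\sqrt{m+1}\;2^{-m/2}\,\cost(C),\\
\Pr[\text{(B3)}]&\leq2^{-m/2}\bigl(1+\cost(C)\bigr).
\end{align*}
The sum of these two bounds is at most $m2^{-m/2}(1+\cost(C))$. Since
\[
\sum_{t<L}\E\,\cost(C^t)\leq3L(p+1)M,
\]
we conclude that
\[
q\ \leq\ Lm2^{-m/2}\bigl(2+3(p+2)M\bigr)\ \leq\ 7m^3\,2^{-m/4}(1+M).
\]
If $q\geq1/m$, this gives $1+M\geq2^{m/4}/(7m^4)$.

Suppose instead that $q<1/m$. In each stage, let $g^*$ be the class given by Lemma~\ref{l-grow}, or the least element of $A$ if (B1) or (B2) occurs. The class $g^*$ is determined before $g$ is chosen. So the number $N$ of stages with $g=g^*$ has expectation $2L/m$. If no stage is bad, then $|w(C^L)|\geq N$ by Lemma~\ref{l-grow}. As $N\leq L$, Lemma~\ref{l-cost} yields
\[
3(p+1)M\ \geq\ \E\,\cost(C^L)\ \geq\ \E|w(C^L)|\ \geq\ \frac{2L}{m}-qL\ \geq\ \frac Lm .
\]
Hence $M\geq2^{m/4}/(7m^3)$. In both cases $M\geq2^{m/4}/(8m^4)$, since $m$ is large.\qed

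\section{The Lower Bound}\label{s-proof}

Lemma~\ref{l-chain} assumes that the register $Z$ stays still, but no vertex of a $d$-degenerate graph is frozen when there are $d+2$ colours. To overcome this we take two copies of the construction, rooted in disjoint parts of one large clique. The first step that recolours a vertex of that clique is possible only after one of the copies has done all of its work.

\medskip
\noindent
{\it Proof of Theorem~\ref{t-main}.}
Let $m$ be the largest multiple of $4$ with $4m^2+1\leq d$. Then $d+1\geq2(p+1)$ and $m>\sqrt d/2-5$. Put $\Lambda=2^{m/4}/(8m^4)$. Given $n$, let
\[
f=\Bigl\lfloor\frac{n}{7(2p+4)}\Bigr\rfloor,\qquad T=(2p+4)f .
\]

\medskip
\noindent
\emph{Construction.} Let $H$ consist of the chain, the vertices attached by the construction of Lemma~\ref{l-gadget}, and the following further vertices. For each possible value $Q_0$ of the probe $Q$, attach $\lceil T\cdot\Pr[Q=Q_0]\rceil$ new vertices to $Q_0$. The construction of Lemma~\ref{l-gadget} is finite and independent of $f$, so $H$ has $2T+O_d(1)$ vertices. Extend $\alpha$ to a $(p+2)$-colouring of $H$.

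Consider a recolouring of $H$ from $\alpha$ that keeps $Z$ fixed and ends at a colouring that omits $p+1$. By Lemma~\ref{l-chain}, it contains $f$ disjoint sweeps. In each sweep, the vertices added last are recoloured at least $T\,\E\mu(Q)\geq T\Lambda$ times in total. So the recolouring has length at least $fT\Lambda$.

Now take a clique $K$ on $d+1$ vertices, and two disjoint subsets $K_1,K_2$ of $K$ of size $p+1$. For $j=1,2$, take a copy $H_j$ of $H$ and identify its register $Z$ with $K_j$. Join every other vertex of $H_j$ to all $d-p$ vertices of $K\setminus K_j$. For large $n$ the resulting graph has at most $7T\leq n$ vertices. We add isolated vertices to obtain a graph $G$ on exactly $n$ vertices. Order the vertices of $K$ first, and then the others in the order in which they were added. Each vertex outside $K$ has at most $p+(d-p)=d$ earlier neighbours, so $G$ is $d$-degenerate.

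Colour $K$ with $d+1$ of the $d+2$ colours, and let $c$ be the unused colour. Colour each $H_j$ by $\alpha$, renaming the colours so that they agree on $K_j$ and so that $p+1$ becomes $c$. Colour the isolated vertices arbitrarily. This is a proper colouring $\gamma$ of $G$. Let $\gamma'$ be obtained from $\gamma$ by exchanging $c$ with another colour.

\medskip
\noindent
\emph{The distance.} The colourings $\gamma$ and $\gamma'$ differ on $K$. In any recolouring from $\gamma$ to $\gamma'$, consider the first step that recolours a vertex $v$ of $K$. This step gives $v$ the colour $c$. Choose $j$ such that $v\notin K_j$. Before this step, $K_j$ is fixed, and the vertices of $H_j$ can use only $c$ and the colours of $K_j$. Immediately before it, no vertex of $H_j$ has colour $c$, because they are all adjacent to $v$. So the preceding steps include a recolouring of $H_j$ of the kind considered above.

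For large $n$ we have $f\geq n/(8(2p+4))$. Hence the distance from $\gamma$ to $\gamma'$ is at least
\[
fT\Lambda=(2p+4)f^2\Lambda\ \geq\ \frac{\Lambda\,n^2}{64(2p+4)}\ \geq\ \frac{2^{m/4}}{2560\,m^6}\,n^2 .
\]
As $\sqrt d/2-5<m\leq\sqrt d/2$, this is at least $2^{\sqrt d/9}n^2$ when $d$ is large.\qed

\section{Conclusions}\label{sec:concl}

We have shown that the diameter of $R_{d+2}(G)$, for $d$-degenerate graphs $G$, is not bounded by any absolute constant times $n^2$. Any proof of Cereceda's conjecture for fixed $d$ must produce a constant of size at least $2^{\Omega(\sqrt d)}$.

Whether such a constant exists remains open. Our words may stop growing once they are long enough to contain a block for every set $A$, or to make cancellation likely. Both thresholds are finite for fixed $d$. It is also open whether the diameter is bounded by a polynomial in $n$ whose degree does not depend on $d$.

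Finally, our gates work only when there are exactly $d+2$ colours, whereas an absolute constant is known to exist for $\frac32(d+1)$ colours~\cite{BH22}. It would be interesting to know whether $d+3$ colours already suffice.

\end{document}
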